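\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\Rs}{(\mathrm{R}_s)}
\newcommand{\Rinf}{(\mathrm{R}_\infty)}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\begin{document}

\title{Isolated singularities of smooth solutions and Puiseux exponents}
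\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a differential operator with constant coefficients, we show that all isolated singularities of its smooth (or Gevrey) solutions are removable exactly when its complex zero set has a Liouville property. In two variables we decide this property: in the smooth case, each irreducible factor must have a branch at infinity whose polar part is real and has exponents dividing one another. The proofs rest on the Laplace transform, on $L^2$ estimates and on an iterated Phragm\'en--Lindel\"of argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Most theorems on removable singularities, starting with Riemann's, require that the solution does not grow too fast. Some equations need no such hypothesis: a smooth solution of the wave equation on a punctured ball always extends smoothly to the centre. Others, such as the Laplace and heat equations, obviously need it. The problem of telling these two kinds of equations apart, when the coefficients are constant, goes back to Grushin~\cite{Gr66}. We shall give a necessary and sufficient condition in any dimension, and make it completely explicit in the plane.

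Let us fix the setting. Let $n\geq2$, let $P\in\C[\zeta_1,\dots,\zeta_n]$ be non-zero and let $V\subset\C^n$ be its zero set. Set $D=-i\partial$. For $1<s<\infty$, denote by $\she_s$ the sheaf of Gevrey functions of order $s$ and of Beurling type on $\R^n$, and set $\she_\infty=\mathscr{C}^\infty$ (see \S\,\ref{sub:gevrey}). We study the property
\begin{itemize}
\item[$\Rs$] every solution of class $\she_s$ of $P(D)u=0$ on a punctured neighbourhood of $0$ extends to $0$ as a function of class $\she_s$.
\end{itemize}
Nothing is assumed on the growth of $u$. In particular, $u$ is not supposed to extend as a distribution. For real analytic solutions, the answer is classical.

\begin{theorem}[{Kaneko~\cite{Ka70}}]\label{th:kaneko}
Isolated singularities of real analytic solutions of $P(D)u=0$ are always removable if and only if $P$ has no non-constant elliptic factor.
\end{theorem}

This result, which holds for compact convex singular sets, was extended to quasi-analytic classes in~\cite{Ab85}. The smooth case is more delicate, and one cannot simply replace ``elliptic'' with ``hypoelliptic''. Grushin attached to a singular solution a holomorphic function on $V$ and deduced sufficient conditions for removability. Kaneko~\cite{Ka97} gave a sufficient condition in Gevrey classes, discussed its necessity, and constructed singular solutions for certain classes of equations. A survey of the subject is~\cite{Uc99}. As far as we know, no explicit necessary and sufficient condition on $P$ has been found, even for $n=2$.

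Set $\omega(\zeta)=|\zeta|^{1/s}$ if $s<\infty$ and $\omega(\zeta)=\log(1+|\zeta|)$ if $s=\infty$. We say that a function $\varphi$, defined on a subset of $\C^n$ and with values in $[-\infty,+\infty)$, is \emph{$s$-small} if, for all $\eps>0$ and $N>0$, there is a constant $C_{\eps,N}$ such that
\begin{equation}\label{eq:small}
\varphi(\zeta)\leq\eps|\Im\zeta|-N\omega(\zeta)+C_{\eps,N}.
\end{equation}
Our general criterion is the following (see Theorem~\ref{th:liouville}).

\begin{theorem}\label{th:intro1}
The polynomial $P$ satisfies $\Rs$ if and only if every $s$-small plurisubharmonic function on the regular part of $V$ is identically $-\infty$.
\end{theorem}

Plurisubharmonic criteria on $V$ were introduced by H\"ormander~\cite{Ho73} for solvability in real analytic functions, and used by Meise, Taylor and Vogt~\cite{MTV90} for the existence of right inverses. As in these works, one then wants to read the criterion on the geometry of $V$. For that purpose, we call \emph{chain} a real polynomial curve
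\begin{equation}\label{eq:chain}
\gamma(t)=\sum_{j=1}^k v_jt^{q_j},\qquad v_j\in\R^n\setminus\{0\},\quad q_1>\dots>q_k\geq1,\quad k\geq1,
\end{equation}
in which $q_{j+1}$ \emph{divides} $q_j$ for all $j<k$. We say that $\gamma$ is \emph{$s$-close} to a set $Z\subset\C^n$ if
\[
\dist(\gamma(t),Z)=O(|\gamma(t)|^{1/s})\quad\text{as }t\to+\infty.
\]
Here $1/\infty=0$, so that $\infty$-close means at bounded distance. The main result of this paper is the next one (see Theorems~\ref{th:chain} and~\ref{th:plane}).

\begin{theorem}\label{th:intro2}
Let $1<s\leq\infty$. If each irreducible component of $V$ admits an $s$-close chain, then $P$ satisfies $\Rs$. If $n=2$, this condition is also necessary.
\end{theorem}

In the plane we obtain a number $\ind(P)$, rational or infinite, which is read on the Puiseux expansions of $V$ at infinity and is such that $\Rs$ holds if and only if $s\leq\ind(P)$. Removability thus depends on the arithmetic of the Puiseux exponents. For instance, let $p<q$ be coprime positive integers. Then $D_1^p-D_2^q$ is never hypoelliptic, and it satisfies $\Rinf$ if and only if $p=1$. Similarly, $\Rinf$ holds when $V$ is the curve $(t^4,t^2+t)$ and fails when $V$ is the curve $(t^6,t^3+t^2)$.

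We also deduce explicit answers for two classes of operators in any dimension (see Corollaries~\ref{cor:rot} and~\ref{cor:two}).

\begin{corollary}
\begin{enumerate}[{\rm(i)}]
\item The polynomial $p(\zeta_1,\zeta_2^2+\dots+\zeta_n^2)$ satisfies $\Rs$ if and only if $s\leq\ind\bigl(p(\zeta_1,\zeta_2^2)\bigr)$.
\item A polynomial of degree at most two satisfies $\Rinf$ if and only if it has no non-constant hypoelliptic factor.
\end{enumerate}
\end{corollary}

\begin{remark}
For $n\geq3$, chains are no longer necessary (Proposition~\ref{pro:three}), and we do not know a finite algebraic form of the criterion of Theorem~\ref{th:intro1}. The reduction to holomorphic functions on $V$ in \S\,\ref{sub:transform} follows Grushin's method. We claim no priority for it, nor for the case where the chain is a straight line, nor for individual examples.
\end{remark}

\section{Functions with growth conditions}

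\subsection{Gevrey classes}\label{sub:gevrey}
The facts collected here may be found in~\cite{Ko73} and~\cite{Ho83}.

We denote by $B_r$ the open ball of $\R^n$ with centre $0$ and radius $r$. For $s<\infty$, a smooth function $u$ is of class $\she_s$ if, for every compact subset $K$ of its domain and every $h>0$, there is a constant $C$ such that
\[
\sup_K|D^\alpha u|\leq Ch^{|\alpha|}(|\alpha|!)^s\quad\text{for all }\alpha.
\]
For $1<s\leq\infty$, the class $\she_s$ is stable by products and derivatives, and it contains cut-off functions. The convolution of a distribution with a compactly supported function of class $\she_s$ is of class $\she_s$.

For a compactly supported distribution $f$, one sets $\widehat f(\zeta)=\langle f,\e^{-i\langle\cdot,\zeta\rangle}\rangle$. If $f$ is of class $\she_s$ and is supported in $B_r$, then
\begin{equation}\label{eq:PW}
|\widehat f(\zeta)|\leq C_N\,\e^{r|\Im\zeta|-N\omega(\zeta)}\quad\text{for all }N.
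\end{equation}
The weight $\omega$ is subadditive, is $o(|\zeta|)$, and satisfies $\log|\zeta|=O(\omega(\zeta))$ at infinity.

\begin{definition}
One denotes by $W_s(V)$ the space of functions $F$ on $V$ which are restrictions of entire functions and such that $\log|F|$ is $s$-small on $V$.
\end{definition}

This is a $\C[\zeta]$-module. Note that
\begin{equation}\label{eq:components}
W_s(V)=0\iff W_s(V')=0\text{ for each irreducible component $V'$ of $V$}.
\end{equation}
Indeed, a non-zero element of $W_s(V')$, multiplied by the equations of the other components, gives a non-zero element of $W_s(V)$. The converse follows by restriction.

\subsection{Division, extension and $L^2$ estimates}
We shall use three classical results. Let $E$ be a fundamental solution of $P(D)$.

\begin{proposition}[{\cite[Th.~7.3.2]{Ho83}}]\label{pro:div}
Let $f$ be a distribution supported in $\overline B_r$ such that $\widehat f/P$ is entire. Then $f=P(D)g$ for a distribution $g$ supported in $\overline B_r$, and hence $E*f=g$.
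\end{proposition}

When $P$ is square-free, the hypothesis simply means that $\widehat f$ vanishes on $V$.

\begin{proposition}[{\cite{Eh70,Pa70}, see also~\cite[\S\,7.7]{Ho90}}]\label{pro:ext}
For each $r>0$ there are constants $C$ and $K$ with the following property. If $G$ is entire and $|G|\leq\e^{r|\Im\zeta|}$ on $V$, then $G$ coincides on $V$ with an entire function bounded on $\C^n$ by $C(1+|\zeta|)^K\e^{r|\Im\zeta|}$.
\end{proposition}

\begin{proposition}[{\cite[\S\,4.4]{Ho90}, \cite{De82}}]\label{pro:L2}
Let $Y$ be a connected Stein manifold and $\pi\colon Y\to\C^d$ a local biholomorphism. Endow $Y$ with the inverse image of the Euclidean metric. Let $\psi\not\equiv-\infty$ be plurisubharmonic on $Y$.
\begin{enumerate}[{\rm(i)}]
\item The function $\e^{-\psi}$ is integrable on some non-empty open set.
\item If $g$ is a $\bar\partial$-closed $(0,1)$-form with $\int_Y|g|^2\e^{-\psi}<\infty$, then $g=\bar\partial v$ for a function $v$ such that $\int_Y|v|^2\e^{-\psi}(1+|\pi|^2)^{-2}<\infty$.
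\end{enumerate}
\end{proposition}

\subsection{Phragm\'en--Lindel\"of principle}
Recall the principle at the critical angle (see~\cite[\S\,5.62]{Ti39}). Let $g$ be holomorphic near a closed sector of opening $\pi/q$, from which a disc centred at the vertex has been removed. If $g$ is bounded on the boundary and $\log^+|g(t)|=o(|t|^q)$, then $g$ is bounded.

\begin{lemma}\label{le:PL}
Let $q$ be a positive integer and set $\Sigma_q=\{t\in\C\,;\,t^q\in\R\}$. Let $f$ be holomorphic for $|t|$ large, with $\log^+|f(t)|=o(|t|^q)$.
\begin{enumerate}[{\rm(i)}]
\item Let $0<p<q$. If $\log^+|f(t)|=o(|t|^p)$ on $\Sigma_q$, then this estimate holds in all directions, uniformly.
\item If $f$ is bounded at infinity on $\Sigma_q$ and is rapidly decreasing on $\R_{>0}$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\Sigma_q$ divides the plane into sectors $|\arg t-\theta_0|\leq\pi/2q$. On such a sector, $\Re(t\e^{-i\theta_0})^p\geq\cos(\pi p/2q)|t|^p$. Hence the principle applies to $f(t)\exp(-\eps(t\e^{-i\theta_0})^p)$ for every $\eps>0$, and gives $\log|f|\leq\eps|t|^p+C_\eps$.

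\smallskip\noindent
(ii) The principle shows that $f$ is bounded in each sector. Thus $f$ is holomorphic at infinity, where it vanishes to infinite order.
\end{proof}

\section{Laplace transform of an isolated singularity}

\subsection{The transform}\label{sub:transform}
In the sequel, ``$u$ extends'' means that $u$ extends to $0$ as a function of class $\she_s$. If $u$ is a solution, so is its extension, by continuity.

\begin{lemma}\label{le:prod}
\begin{enumerate}[{\rm(i)}]
\item Assume that $P$ satisfies $\Rs$. If $u$ is of class $\she_s$ on a punctured ball and $P(D)u$ extends, then $u$ extends.
\item A polynomial satisfies $\Rs$ if and only if all its irreducible factors do.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $v$ be the extension of $P(D)u$, cut off outside a neighbourhood of $0$. Then $E*v$ is of class $\she_s$, and $\Rs$ applies to $u-E*v$.

\smallskip\noindent
(ii) A solution of a factor is a solution of the product. The converse follows from (i) by induction on the number of factors.
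\end{proof}

Let $u\in\she_s(B_R\setminus\{0\})$ be a solution of $P(D)u=0$. For $0<r<R$, choose $\chi_r$ of class $\she_s$, compactly supported in $B_r$ and equal to $1$ near $0$. One sets
\begin{equation}\label{eq:fr}
f_r=P(D)\bigl((1-\chi_r)u\bigr),\qquad F_u=\widehat{f_r}|_V.
\end{equation}
The function $f_r$ is of class $\she_s$ and is compactly supported in $B_r$. Since $f_r-f_{r'}=P(D)((\chi_{r'}-\chi_r)u)$, the function $F_u$ depends neither on $r$ nor on $\chi_r$. Hence $F_u\in W_s(V)$ by~\eqref{eq:PW}. If $u$ extends, then $f_r=-P(D)(\chi_ru)$ and $F_u=0$. Moreover,
\begin{equation}\label{eq:linear}
F_{b(D)u}=b\,F_u\quad\text{for }b\in\C[\zeta],
\end{equation}
because $b(D)((1-\chi_r)u)-(1-\chi_r)b(D)u$ has compact support.

\begin{lemma}\label{le:inj}
If $\widehat{f_r}/P$ is entire for all $r$, then $u$ extends.
\end{lemma}
\begin{proof}
The function $u_r=(1-\chi_r)u-E*f_r$ is a solution of class $\she_s$ on $B_R$. By Proposition~\ref{pro:div}, it coincides with $u$ outside $\overline B_r$. The difference $u_r-u_{r'}$ is a compactly supported solution, hence is zero. Thus $u_r$ does not depend on $r$, and it extends $u$.
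\end{proof}

\begin{proposition}\label{pro:transform}
Assume that $P$ is square-free. Then $u$ extends if and only if $F_u=0$. Moreover, every $F\in W_s(V)$ is equal to $F_u$ for some solution $u\in\she_s(\R^n\setminus\{0\})$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma~\ref{le:inj}. Let $F\in W_s(V)$.

\smallskip\noindent
(i) Fix $r>0$ and set $A_\alpha=\sup_V|\zeta^\alpha F(\zeta)|\e^{-r|\Im\zeta|}$. These numbers are finite. If $s<\infty$, the inequality $x^a\e^{-Nx^{1/s}}\leq(s/N)^{sa}(a!)^s$ for $x\geq0$ shows that
\begin{equation}\label{eq:Aalpha}
A_\alpha\leq C_hh^{|\alpha|}(|\alpha|!)^s\quad\text{for every }h>0.
\end{equation}
By Proposition~\ref{pro:ext} and the Paley--Wiener--Schwartz theorem, there are distributions $g_{r,\alpha}$ supported in $\overline B_r$ such that
\[
\widehat{g_{r,\alpha}}|_V=\zeta^\alpha F,\qquad \|g_{r,\alpha}\|_{H^{-K}}\leq CA_\alpha,
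\]
where $C$ and the Sobolev exponent $K$ do not depend on $\alpha$.

\smallskip\noindent
(ii) Set $u_r=E*g_{r,0}$. By Proposition~\ref{pro:div}, we have $D^\alpha u_r=E*g_{r,\alpha}$ outside $\overline B_r$. Let $U$ be a bounded open subset of $\R^n\setminus\overline B_r$. Since $E$ has finite order on bounded sets, we get
\[
\|D^\alpha u_r\|_{H^{-K'}(U)}\leq C'A_\alpha,
\]
with $C'$ and $K'$ independent of $\alpha$. By Sobolev's inequality, $u_r$ is smooth on $U$, and on each compact subset of $U$ one has $|D^\alpha u_r|\leq C''\max_{|\beta|\leq K''}A_{\alpha+\beta}$. In view of~\eqref{eq:Aalpha}, $u_r$ is a solution of class $\she_s$ outside $\overline B_r$.

\smallskip\noindent
(iii) For $r'<r$, Proposition~\ref{pro:div} shows that $u_{r'}=u_r$ outside $\overline B_r$. These functions therefore define a solution $u\in\she_s(\R^n\setminus\{0\})$. The distribution $(1-\chi_r)u-u_r$ has compact support. Applying $P(D)$ to it, we find $F_u=\widehat{g_{r,0}}|_V=F$.
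\end{proof}

\subsection{Plurisubharmonic weights}
We allow a plurisubharmonic function to be identically $-\infty$ on some connected components of its domain. The passage from such functions to holomorphic ones is by the method of H\"ormander and Bombieri (see~\cite[\S\,4.4]{Ho90}).

\begin{theorem}\label{th:liouville}
The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $P$ satisfies $\Rs$.
\item $W_s(V)=0$.
\item Every $s$-small plurisubharmonic function on $V_\reg$ is identically $-\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{le:prod}, we may assume that $P$ is square-free, of degree $m\geq1$. Then (a) and (b) are equivalent by Proposition~\ref{pro:transform}, and (c) implies (b) by considering $\log|F|$. It remains to construct a non-zero element of $W_s(V)$ from an $s$-small plurisubharmonic function $\varphi\not\equiv-\infty$.

\smallskip\noindent
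(i) After a real linear change of coordinates and multiplication by a constant, $P$ is monic of degree $m$ in $\zeta_n$. Write $\zeta=(\zeta',\zeta_n)$. Then $|\zeta_n|\leq C(1+|\zeta'|)$ on $V$. Let $\delta(\zeta')$ be the discriminant of $P$ with respect to $\zeta_n$. The set $V_0=V\cap\{\delta\neq0\}$ is a Stein manifold, open and dense in $V_\reg$, and is an unramified covering of $\{\delta\neq0\}\subset\C^{n-1}$. Let $Y$ be a connected component of $V_0$ on which $\varphi\not\equiv-\infty$.

Choose $a\in Y$ and a neighbourhood of $a$ on which $\e^{-2\varphi}$ is integrable and the projection is injective. Let $\chi$ be a test function supported in this neighbourhood and equal to $1$ near $a$. We apply Proposition~\ref{pro:L2} with
\[
g=\bar\partial\chi,\qquad\psi=2\varphi+2(n-1)\log|\zeta'-a'|.
\]
The solution $v$ is holomorphic near $a$, and $v(a)=0$ since $\e^{-\psi}$ is not integrable near $a$. Hence $G=\chi-v$ is holomorphic on $Y$, and
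\[
G(a)=1,\qquad\int_Y|G|^2\e^{-2\varphi}(1+|\zeta|)^{-2n-2}<\infty.
\]
We extend $G$ by zero to $V_0$.

\smallskip\noindent
(ii) Let $y\in Y$. There are constants $c,K>0$, independent of $y$, such that $\delta$ does not vanish on the ball with centre $y'$ and radius
\[
\varrho=c\,|\delta(y')|\,(1+|y|)^{-K}\leq1.
\]
This ball lifts to a neighbourhood of $y$ in $Y$, on which $|\zeta_n|\leq C(1+|y|)$. By the Schwarz lemma, after decreasing $c$ and increasing $K$, this neighbourhood lies at distance at most $1$ from $y$. The mean value inequality then gives
\[
|G(y)|\leq C\varrho^{-(n-1)}(1+|y|)^{n+1}\sup_{\zeta\in Y,\ |\zeta-y|\leq1}\e^{\varphi(\zeta)}.
\]
Set $G_1=\delta^{n-1}G$. It follows that $\log|G_1|$ is $s$-small on $V_0$.

\smallskip\noindent
(iii) For $\delta(\zeta')\neq0$, let $\lambda_1,\dots,\lambda_m$ be the roots of $P(\zeta',\cdot)$ and set
\[
F(\zeta)=\sum_{j=1}^mG_1(\zeta',\lambda_j)\prod_{l\neq j}(\zeta_n-\lambda_l).
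\]
This function is holomorphic on $\C^n\setminus\{\delta=0\}$ and is bounded on bounded sets. Hence it is entire. On $V_0$ it coincides with $G_1\,\partial P/\partial\zeta_n$. Thus $F|_V$ belongs to $W_s(V)$, and $F(a)\neq0$.
\end{proof}

\subsection{Extension to systems}
Let $A$ be a matrix of polynomials with $l$ columns and of generic rank $l$. Let $d$ be the greatest common divisor of its minors of size $l$.

\begin{corollary}
All solutions of class $\she_s$ of $A(D)u=0$ on punctured neighbourhoods of $0$ extend if and only if $d$ satisfies $\Rs$.
\end{corollary}
\begin{proof}
(i) Assume that $d$ satisfies $\Rs$. The ideal generated by the minors contains $dQ$ and $dQ'$ for some non-zero coprime polynomials $Q,Q'$. Let $u_j$ be a component of a solution and set $v=d(D)u_j$. By Cramer's rule, $Q(D)v=Q'(D)v=0$. Let $f_r$ and $f'_r$ be associated by~\eqref{eq:fr} with $v$ and with these two operators. Then $\widehat{f_r}/Q=\widehat{f'_r}/Q'$ is holomorphic outside a set of codimension at least two, hence is entire. By Lemma~\ref{le:inj}, $v$ extends, and by Lemma~\ref{le:prod}, so does $u_j$.

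\smallskip\noindent
(ii) Otherwise, some irreducible factor $P$ of $d$ has a solution $v$ with $F_v\neq0$. The matrix $A$ has rank less than $l$ modulo $P$, so there is a polynomial vector $b$, not divisible by $P$, such that $Ab$ is divisible by $P$. Then $u=b(D)v$ solves the system, and it does not extend by~\eqref{eq:linear}.
\end{proof}

\section{Chains}

The divisibility of the exponents is used in the next lemma, where it allows us to apply the Phragm\'en--Lindel\"of principle repeatedly.

\begin{lemma}\label{le:chain}
Let $\gamma$ be a chain and let $f$ be holomorphic for $|t|$ large. Assume that, for all $\eps>0$ and $N>0$,
\[
\log|f(t)|\leq\eps|\Im\gamma(t)|-N\log|t|+C_{\eps,N}.
\]
Then $f=0$.
\end{lemma}
\begin{proof}
We keep the notation~\eqref{eq:chain}. Clearly $\log^+|f|=o(|t|^{q_1})$. Assume that $\log^+|f|=o(|t|^{q_j})$ for some $j<k$. On $\Sigma_{q_j}$, all the powers $t^{q_1},\dots,t^{q_j}$ are real. Hence $|\Im\gamma(t)|=O(|t|^{q_{j+1}})$ and $\log^+|f|=o(|t|^{q_{j+1}})$ on this set. By Lemma~\ref{le:PL}~(i), the last estimate holds in all directions.

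By induction we reach $\log^+|f|=o(|t|^{q_k})$. On $\Sigma_{q_k}$ the curve $\gamma$ is real, so that $f$ is rapidly decreasing there. We conclude by Lemma~\ref{le:PL}~(ii).
\end{proof}

\begin{theorem}\label{th:chain}
If each irreducible component of $V$ admits an $s$-close chain, then $P$ satisfies $\Rs$.
\end{theorem}
\begin{proof}
We may assume that $P$ is irreducible. Let $\gamma$ be a chain of degree $q_1$ which is $s$-close to $V$, and set $\sigma=q_1/s\in[0,q_1)$. Let $F$ be an entire function such that $F|_V\in W_s(V)$. By Theorem~\ref{th:liouville}, we have to show that $F|_V=0$.

\smallskip\noindent
(i) Choose a sequence $t_\nu\to+\infty$ and constants $c_\nu>0$ such that the polynomials
\[
Q_\nu(z)=c_\nu P(\gamma(t_\nu)+t_\nu^\sigma z)
\]
converge to a polynomial $Q\neq0$. By hypothesis, each $Q_\nu$ has a zero in a fixed ball. Hence $Q$ has a zero and is not constant. Choose $e\in\C^n$ at which the principal parts of $P$ and of $Q$ do not vanish.

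\smallskip\noindent
(ii) Let $\eta\in\C^n$. The polynomial
\begin{equation}\label{eq:pencil}
\lambda\mapsto P(\gamma(t)+\eta+\lambda e)
\end{equation}
has a non-zero constant leading coefficient. By Puiseux's theorem, there is an integer $p\geq1$ such that, for $t=\tau^p$, all its roots are functions of $\tau$ meromorphic at infinity.

The polynomials $\mu\mapsto Q_\nu(t_\nu^{-\sigma}\eta+\mu e)$ converge to $Q(\eta_0+\mu e)$, where $\eta_0=\eta$ if $\sigma=0$ and $\eta_0=0$ otherwise. This limit is not constant. By Hurwitz's theorem, \eqref{eq:pencil} has, for $t=t_\nu$, a root which is $O(t_\nu^\sigma)$. One of the meromorphic roots, say $\lambda(\tau)$, satisfies this bound along a subsequence. Its pole at infinity is then of order at most $p\sigma$. We obtain a holomorphic map to $V$, defined for $|\tau|$ large:
\[
\zeta(\tau)=\gamma(\tau^p)+\eta+\lambda(\tau)e=\gamma(\tau^p)+O(|\tau|^{p\sigma}).
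\]

\smallskip\noindent
(iii) Since $\sigma<q_1$, the norm $|\zeta(\tau)|$ is comparable to $|\tau|^{pq_1}$, and the remainder above is $O(\omega(\zeta(\tau)))$. Hence $F(\zeta(\tau))$ satisfies the hypothesis of Lemma~\ref{le:chain} for the chain $\tau\mapsto\gamma(\tau^p)$. Therefore $F(\zeta(\tau))=0$.

\smallskip\noindent
(iv) Consider the entire function
\[
\Phi(\zeta)=\prod_{\lambda\,;\,P(\zeta+\lambda e)=0}F(\zeta+\lambda e),
\]
the roots being counted with multiplicity. By (iii), $\Phi(\gamma(t)+\eta)=0$ for $|t|$ large, hence for all $t$. Taking $t=0$, we get $\Phi(\eta)=0$. As $\eta$ is arbitrary, every complex line with direction $e$ meets $V\cap\{F=0\}$. This analytic set thus has dimension $n-1$, and it is equal to $V$ since $V$ is irreducible.
\end{proof}

\section{Operators in two variables}

\subsection{The index of an end}
In this section $n=2$. We choose real linear coordinates such that the principal part of $P$ does not vanish at $(0,1)$. Outside a compact set, $V$ is a finite disjoint union of \emph{ends}. Each end $b$ is parametrized biholomorphically by the exterior of a disc, in the form
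\begin{equation}\label{eq:end}
\zeta(t)=\sum_{j=1}^kv_jt^{q_j}+O(1),\qquad\zeta_1(t)=t^{q_1}.
\end{equation}
Here $v_j\in\C^2\setminus\{0\}$, the $q_1>\dots>q_k$ are positive integers, and the remainder is holomorphic at infinity. For $1\leq j\leq k$, one sets
\begin{align*}
d_j&=\gcd(q_1,\dots,q_j),\\
\Theta_j&=\{\theta\in\R/2\pi\Z\,;\ \e^{iq_l\theta}v_l\in\R^2\text{ for all }l\leq j\}.
\end{align*}
The set $\Theta_j$ is either empty or a coset of the subgroup generated by $\pi/d_j$.

\begin{definition}\label{def:index}
We say that $j$ is \emph{obstructed} if $\Theta_j=\emptyset$, or if $j\geq2$ and $q_j$ does not divide $q_{j-1}$. One sets
\[
\ind(b)=\begin{cases}q_1/q_j&\text{if $j$ is the first obstructed integer},\\
\infty&\text{if no integer is obstructed},\end{cases}
\]
and
\[
\ind(P)=\min_{V'}\ \max_{b\subset V'}\ \ind(b),
\]
where $V'$ runs over the irreducible components of $V$ and $b$ over their ends.
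\end{definition}

It will follow from Theorem~\ref{th:plane} that $\ind(P)$ does not depend on the coordinates.

\begin{lemma}\label{le:lower}
Let $1\leq j\leq k$ and let $U\subset\R/2\pi\Z$ be an open set containing $\Theta_j$. There is a constant $c>0$ such that
\[
|\Im\zeta(t)|\geq c|t|^{q_j}\quad\text{for $|t|$ large and $\arg t\notin U$}.
\]
\end{lemma}
\begin{proof}
Otherwise, there is a sequence $t_\nu=x_\nu\e^{i\theta_\nu}$ with $x_\nu\to+\infty$, $\theta_\nu\notin U$ and $\Im\zeta(t_\nu)=o(x_\nu^{q_j})$. The first coordinate gives $\sin(q_1\theta_\nu)=o(x_\nu^{q_j-q_1})$. After passing to a subsequence, we get
\[
\theta_\nu=\theta+o(x_\nu^{q_j-q_1})
\]
for a fixed $\theta$, and $\theta\notin U$. Since $d\zeta/dt=O(|t|^{q_1-1})$, we have $\zeta(t_\nu)-\zeta(x_\nu\e^{i\theta})=o(x_\nu^{q_j})$. Hence
\[
\sum_{l=1}^k\Im(\e^{iq_l\theta}v_l)\,x_\nu^{q_l}=o(x_\nu^{q_j}).
\]
The coefficients with $l\leq j$ must vanish. Thus $\theta\in\Theta_j\subset U$, a contradiction.
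\end{proof}

\begin{lemma}\label{le:weight}
Let $d$ be a positive integer, let $\Theta\subset\R/2\pi\Z$ be a coset of the subgroup generated by $\pi/d$, and let $\rho>d$. There is a Lipschitz function $H$ on $\R/2\pi\Z$, negative on $\Theta$, such that $|t|^\rho H(\arg t)$ is subharmonic on $\C\setminus\{0\}$.
\end{lemma}
\begin{proof}
Choose $\kappa\in(0,\pi/2)$ such that $\kappa+\pi/2<\rho\pi/2d$, and set
\[
H(\theta)=\sin\bigl(\min\{\rho\dist(\theta,\Theta)-\kappa,\ \pi/2\}\bigr).
\]
Then $H=-\sin\kappa$ on $\Theta$. We have to check that $H''+\rho^2H\geq0$ in the sense of distributions. Near the midpoint of two consecutive points of $\Theta$, we have $H=1$. Hence, outside $\Theta$, the function $H$ is of class $C^1$ and is piecewise either equal to $1$ or a solution of $H''+\rho^2H=0$. At a point of $\Theta$, its derivative has the positive jump $2\rho\cos\kappa$.
\end{proof}

\subsection{Classification}

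\begin{theorem}\label{th:plane}
Let $P$ be a non-constant polynomial in two variables and let $1<s\leq\infty$. The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $s\leq\ind(P)$.
\item Each irreducible component of $V$ admits an $s$-close chain.
\item $P$ satisfies $\Rs$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{le:prod}, we may assume that $P$ is irreducible.

\smallskip\noindent
(a)$\Rightarrow$(b). Let $b$ be an end with $\ind(b)\geq s$. Let $j$ be its first obstructed integer, and set $j=k+1$, $q_j=0$ if there is none. Since $s>1$, we have $j\geq2$. Choose $\theta\in\Theta_{j-1}$. Then
\[
\gamma(t)=\sum_{l<j}\e^{iq_l\theta}v_l\,t^{q_l}
\]
is a chain, and $\zeta(t\e^{i\theta})-\gamma(t)=O(t^{q_j})$ with $q_j\leq q_1/s$.

\smallskip\noindent
(b)$\Rightarrow$(c) is Theorem~\ref{th:chain}.

\smallskip\noindent
(c)$\Rightarrow$(a). Assume that $s>\ind(b)$ for every end $b$. By Theorem~\ref{th:liouville}, it is enough to construct a finite $s$-small subharmonic function on $V_\reg$.

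\smallskip\noindent
(i) Let $b$ be an end and let $j$ be its first obstructed integer. Then $q_j>q_1/s$, so that
\begin{equation}\label{eq:omega}
\omega(\zeta(t))=o(|t|^{q_j}).
\end{equation}
We claim that $b$ carries a locally Lipschitz subharmonic function $h_b$ which is $s$-small.

If $\Theta_j=\emptyset$, then $h_b=0$ is $s$-small by~\eqref{eq:omega} and Lemma~\ref{le:lower}, applied with $U=\emptyset$.

If $\Theta_j\neq\emptyset$, then $q_j$ does not divide $q_{j-1}$, and hence $d_j<q_j$. Choose $\rho$ such that
\[
\max(d_j,\ q_1/s)<\rho<q_j,
\]
and set $h_b=|t|^\rho H(\arg t)$, where $H$ is given by Lemma~\ref{le:weight} for $\Theta_j$. Let $U$ be an open neighbourhood of $\Theta_j$ on which $H\leq-c<0$, and let $N>0$. For $\arg t\in U$, the function $h_b+N\omega$ is bounded above, since $\omega(\zeta(t))=o(|t|^\rho)$. For $\arg t\notin U$, it is $o(|t|^{q_j})$, hence $o(|\Im\zeta(t)|)$ by Lemma~\ref{le:lower}. This proves the claim.

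\smallskip\noindent
(ii) Take $R$ large. Let $\chi_b$ be a smooth function on $b$, equal to $0$ for $|t|\leq R$ and to $1$ for $|t|\geq R+1$, and extend $\chi_bh_b$ by zero to $V$. Since $h_b$ is subharmonic and locally Lipschitz, taking $\chi_b\geq0$ we see that the Laplacian of $\chi_bh_b$ is bounded below, and is non-negative outside the annulus $R\leq|t|\leq R+1$. The function $\log(1+|\zeta_1|^2)$ is subharmonic on $V_\reg$ and is strictly subharmonic near these annuli. Hence, for $A$ large,
\[
\varphi=\sum_b\chi_bh_b+A\log(1+|\zeta_1|^2)
\]
is subharmonic on $V_\reg$. It is $s$-small by (i), the logarithm being absorbed by $\omega$.
\end{proof}

\section{Operators in higher dimension}

\subsection{Two explicit criteria}
Write $\zeta=(z,\eta)\in\C^l\times\C^{n-l}$, with $1\leq l\leq n-2$, and set $\eta^2=\sum_j\eta_j^2$.

\begin{lemma}\label{le:rot}
Let $p$ be a non-zero polynomial in $l+1$ variables. Then $P(z,\eta)=p(z,\eta^2)$ satisfies $\Rs$ on $\R^n$ if and only if $P^\flat(z,w)=p(z,w^2)$ satisfies $\Rs$ on $\R^{l+1}$.
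\end{lemma}
\begin{proof}
Let $V^\flat$ be the zero set of $P^\flat$. We use condition (b) of Theorem~\ref{th:liouville}.

\smallskip\noindent
(i) Assume that $W_s(V^\flat)=0$ and let $F\in W_s(V)$. For each real unit vector $\theta$, the function $F(z,w\theta)$ belongs to $W_s(V^\flat)$, hence vanishes. By analytic continuation, it vanishes for all $\theta$ in the complex quadric $\theta^2=1$. Thus $F=0$ on $V\cap\{\eta^2\neq0\}$. A component of $V$ contained in $\{\eta^2=0\}$ is a component of this quadric, so it contains a real line. By Theorem~\ref{th:chain}, $F$ vanishes on it as well.

\smallskip\noindent
(ii) Let $F\in W_s(V^\flat)$ be non-zero. Replacing $F$ with its even part in $w$, or with $w$ times its odd part, we may assume that $F(z,w)=G(z,w^2)$ with $G$ entire. If $w^2=\eta^2$, then $|w|\leq|\eta|$ and
\[
|w|^2-2|\Im w|^2=\Re w^2=|\eta|^2-2|\Im\eta|^2.
\]
Hence $|\Im w|\leq|\Im\eta|$ and $|\eta|^2\leq|w|^2+2|\Im\eta|^2$. Since $\omega$ is subadditive and sublinear, $G(z,\eta^2)$ is a non-zero element of $W_s(V)$.
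\end{proof}

Combining this lemma with Theorem~\ref{th:plane} yields:

\begin{corollary}\label{cor:rot}
Let $p$ be a non-constant polynomial in two variables. Then $p(\zeta_1,\zeta_2^2+\dots+\zeta_n^2)$ satisfies $\Rs$ if and only if $s\leq\ind\bigl(p(\zeta_1,\zeta_2^2)\bigr)$.
\end{corollary}

To find chains, we shall use the inequality
\begin{equation}\label{eq:dist}
\dist(\xi,V)\,|dP(\xi)|\leq(\deg P)\,|P(\xi)|.
\end{equation}
It is obtained by taking the logarithmic derivative of $P$ along the complex lines through $\xi$.

\begin{corollary}\label{cor:two}
A non-zero polynomial of degree at most two satisfies $\Rinf$ if and only if it has no non-constant hypoelliptic factor.
\end{corollary}
\begin{proof}
A fundamental solution of such a factor has a singularity which is not removable. Conversely, by Theorem~\ref{th:chain}, it is enough to find a chain at bounded distance from $V$ when $P$ is irreducible and not hypoelliptic.

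If the principal part of $P$ has a simple real zero $\nu\neq0$, then the line $t\nu$ is suitable by~\eqref{eq:dist}. This covers the case of degree one. Otherwise, write $P=Q+L+c$ with $Q$ quadratic and $L$ linear. The real zeros of $Q$ then form the vector space
\[
M=\{\nu\in\R^n\,;\,dQ(\nu)=0\}.
\]
If $L(\nu)=0$ for some non-zero $\nu\in M$, then $P$ is invariant by translation along $\nu$, and the line $t\nu$ is again suitable.

Suppose next that $Q(\theta)+L(\nu)=0$ for some $\nu\in M$ and some non-zero $\theta\in M^\perp$. Then $\gamma(t)=t^2\nu+t\theta$ is a chain, and
\[
P(\gamma(t))=tL(\theta)+c,\qquad dP(\gamma(t))=t\,dQ(\theta)+L.
\]
Since $dQ(\theta)\neq0$, this chain is suitable by~\eqref{eq:dist}.

In the remaining case, $Q(\theta)+L(\nu)$ vanishes on $M^\perp\times M$ only at the origin. Then $P$ is semi-elliptic, hence hypoelliptic by~\cite[Th.~11.1.11]{Ho83}, which was excluded.
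\end{proof}

\subsection{Examples}

\begin{example}
Let $P=\zeta_1-p(\zeta_2,\dots,\zeta_n)$, with $p$ of degree $m\geq2$. Assume that the principal part of $p$ takes a real value $c\neq0$ at some real point $\theta$. Along the chain $(ct^m,t\theta)$, we have $P=O(t^{m-1})$, while $|dP|$ is comparable to $t^{m-1}$ by Euler's identity. Hence $P$ satisfies $\Rinf$, whatever its complex lower order terms. This applies to the Schr\"odinger and Airy equations.
\end{example}

\begin{example}
Let $n=2$.

\smallskip\noindent
(i) Let $P=\zeta_1^p-c\,\zeta_2^q$, with $c\neq0$ and $p<q$ coprime positive integers. There is one end, $(t^q,at^p)$ with $ca^q=1$, and $\Theta_2\neq\emptyset$ if and only if $c$ is real. Hence $\ind(P)=\infty$ if $p=1$ and $c$ is real, and $\ind(P)=q/p$ otherwise. The polynomial $\zeta_1^2-\zeta_2^3$ shows that Corollary~\ref{cor:two} does not extend to degree three.

\smallskip\noindent
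(ii) The curve $(t^4,t^2+t)$ is the zero set of
\[
P=(\zeta_2^2-\zeta_1)^2-\zeta_1(4\zeta_2+1).
\]
It is itself a chain, with three terms, and $\ind(P)=\infty$. For the curve $(t^6,t^3+t^2)$, the first obstructed integer is $j=3$, and the index is $3$.
\end{example}

Finally, we show that the necessity part of Theorem~\ref{th:intro2} is special to the plane.

\begin{proposition}\label{pro:three}
Let $n\geq3$ and let
\[
P=(\zeta_3^2+\dots+\zeta_n^2)^5-i(\zeta_1^2-\zeta_2^3).
\]
Then $P$ satisfies $\Rinf$, although no chain is at bounded distance from $V$.
\end{proposition}
\begin{proof}
(i) Let $\gamma$ be a chain and assume that $\zeta(t)=\gamma(t)+O(1)$ belongs to $V$ for $t\to+\infty$. If $\gamma_1$ and $\gamma_2$ are both non-zero, one of their degrees divides the other, so that $\gamma_1^2$ and $\gamma_2^3$ have different degrees. It follows that $\zeta_1^2-\zeta_2^3$ is bounded if $\gamma_1=\gamma_2=0$, and is otherwise equivalent to a non-constant real monomial in $t$. The same alternative holds for $(\zeta_3^2+\dots+\zeta_n^2)^5$, according to whether $(\gamma_3,\dots,\gamma_n)$ vanishes or not. At least one of these two expressions is unbounded, and this contradicts $P(\zeta(t))=0$.

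\smallskip\noindent
(ii) To prove $\Rinf$, we may assume that $n=3$ by Lemma~\ref{le:rot}. Write $\zeta=(z,w)\in\C^2\times\C$ and let $F\in W_\infty(V)$. The function
\[
\psi(z)=\max\{\log|F(z,w)|\,;\,(z,w)\in V\}
\]
is plurisubharmonic on $\C^2$. Since $|w|\leq C(1+|z|)^{3/10}$ on $V$, we have $\psi^+(z)=o(|z|)$ on $\C^2$ and $\psi(x)\leq C(1+|x|)^{3/10}$ on $\R^2$. For $x,y\in\R^2$, the Poisson inequality for $\lambda\mapsto\psi(x+\lambda y)$ in the upper half-plane gives
\[
\psi(x+iy)\leq\frac C\pi\int_\R\frac{(1+|x+ty|)^{3/10}}{1+t^2}\,dt\leq C'(1+|x+iy|)^{3/10}.
\]

Now fix $w$ and set $c=-iw^{10}$. The corresponding slice of $V$ is the irreducible curve $z_1^2=z_2^3+c$. Near infinity it is parametrized by
\[
z(t)=\bigl(t^3(1+ct^{-6})^{1/2},\ t^2\bigr).
\]
The function $f(t)=F(z(t),w)$ satisfies $\log^+|f(t)|=O(|t|^{9/10})$. It is rapidly decreasing on the real axis, where $\Im z(t)$ is bounded. By Lemma~\ref{le:PL}~(ii) with $q=1$, we get $f=0$. Thus $F$ vanishes on every slice, and Theorem~\ref{th:liouville} applies.
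\end{proof}

\begin{thebibliography}{MTV90}

\bibitem[Ab85]{Ab85} W.~Abramczuk,
\emph{On continuation of quasi-analytic solutions of partial differential equations to compact convex sets},
J. Austral. Math. Soc. Ser.~A \textbf{39} (1985).

\bibitem[De82]{De82} J.-P.~Demailly,
\emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete},
Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[Eh70]{Eh70} L.~Ehrenpreis,
\emph{Fourier analysis in several complex variables},
Wiley-Interscience, 1970.

\bibitem[Gr66]{Gr66} V.~V.~Grushin,
\emph{Solutions with isolated singularities for partial differential equations with constant coefficients},
Trudy Moskov. Mat. Obshch. \textbf{15} (1966), 262--278.

\bibitem[Ho73]{Ho73} L.~H\"ormander,
\emph{On the existence of real analytic solutions of partial differential equations with constant coefficients},
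Invent. Math. \textbf{21} (1973), 151--182.

\bibitem[Ho83]{Ho83} L.~H\"ormander,
\emph{The analysis of linear partial differential operators I, II},
Springer, 1983.

\bibitem[Ho90]{Ho90} L.~H\"ormander,
\emph{An introduction to complex analysis in several variables},
3rd ed., North-Holland, 1990.

\bibitem[Ka70]{Ka70} A.~Kaneko,
\emph{On continuation of regular solutions of partial differential equations to compact convex sets},
J. Fac. Sci. Univ. Tokyo Sect.~IA \textbf{17} (1970), 567--580.

\bibitem[Ka97]{Ka97} A.~Kaneko,
\emph{On continuation of Gevrey class solutions of linear partial differential equations},
J. Math. Sci. Univ. Tokyo \textbf{4} (1997), 551--593.

\bibitem[Ko73]{Ko73} H.~Komatsu,
\emph{Ultradistributions I. Structure theorems and a characterization},
J. Fac. Sci. Univ. Tokyo Sect.~IA \textbf{20} (1973), 25--105.

\bibitem[MTV90]{MTV90} R.~Meise, B.~A.~Taylor and D.~Vogt,
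\emph{Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse},
Ann. Inst. Fourier \textbf{40} (1990), 619--655.

\bibitem[Pa70]{Pa70} V.~P.~Palamodov,
\emph{Linear differential operators with constant coefficients},
Springer, 1970.

\bibitem[Ti39]{Ti39} E.~C.~Titchmarsh,
\emph{The theory of functions},
2nd ed., Oxford University Press, 1939.

\bibitem[Uc99]{Uc99} M.~Uchida,
\emph{A survey of removable singularities in the theory of linear differential equations},
RIMS K\^oky\^uroku \textbf{1090} (1999).

\end{thebibliography}

\end{document}
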